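\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hk}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cE}{{}'\!E}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
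\DeclareMathOperator{\Tr}{Tr}

\title{The Hochschild--Kostant--Rosenberg Differentials\\ of Smooth Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the Hochschild complex of a scheme is the direct sum of the shifted exterior powers of its cotangent complex. We determine how much of this remains true for smooth varieties of given dimension $n$ in characteristic $p$. The differential $d_r$ of the HKR spectral sequence starting at $H^s(X,\Omega^t_X)$ is nonzero for some smooth projective $X$ of dimension $n$ if and only if $p-1$ divides $r-1$, $t\geq1$ and $n\geq r+\max(s,t)$. The same conditions describe the differentials for Hochschild cohomology with coefficients and, when $p\geq5$, for Hochschild cohomology with values in $\Oh_X$. All the examples lift to the Witt vectors.
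\end{abstract}

\tableofcontents

\section*{Introduction}

For a morphism $X\to Y$ of complex spaces, or a separated morphism of finite type of noetherian schemes in characteristic zero, the Hochschild complex decomposes in terms of the cotangent complex:
\begin{equation}\label{HKR}
\Hk(X/Y)\cong\bigoplus_{t\geq0}\wedge^t\mathbb{L}(X/Y)[t].
\end{equation}
This global form of the Hochschild--Kostant--Rosenberg (HKR) theorem is due to Buchweitz--Flenner \cite{BF} and Schuhmacher \cite{Sch}. For smooth varieties it expresses Hochschild homology and cohomology through differential forms and polyvector fields.

This paper is about the hypothesis on the characteristic. Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $p>0$, and let $\sM$ be a quasi-coherent sheaf. In place of (\ref{HKR}) one has two spectral sequences
\begin{align*}
E_2^{s,t}(X,\sM)&=H^s(X,\Omega_X^t\ot\sM)\ \Longrightarrow\ \HH_{t-s}(X,\sM),\\
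\cE_2^{s,t}(X,\sM)&=H^s(X,\wedge^t\sT_X\ot\sM)\ \Longrightarrow\ \HH^{s+t}(X,\sM),
\end{align*}
with differentials
\begin{align}
d_r&:E_r^{s,t}(X,\sM)\longrightarrow E_r^{s+r,t+r-1}(X,\sM),\label{dhom}\\
d_r&:\cE_r^{s,t+r-1}(X,\sM)\longrightarrow \cE_r^{s+r,t}(X,\sM).\label{dcoh}
\end{align}
We decide, in each dimension, which of these can be nonzero.

\begin{mainthm}
Let $n\geq1$, $r\geq2$ and $s,t\geq0$ be integers, and consider the condition
\begin{equation}\tag{$*$}
p-1\ \text{divides}\ r-1,\qquad t\geq1,\qquad n\geq r+\max(s,t).
\end{equation}
\begin{enumerate}
\item[(i)] If $(*)$ fails, then (\ref{dhom}) and (\ref{dcoh}) vanish for every smooth variety $X$ of dimension $n$ and every $\sM$.
\item[(ii)] If $(*)$ holds, there is a smooth projective variety $X$ of dimension $n$ for which (\ref{dhom}) is nonzero with $\sM=\Oh_X$. There is also one for which (\ref{dcoh}) is nonzero with $\sM=\omega_X$.
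\item[(iii)] If $(*)$ holds and $p\geq5$, there is a smooth projective variety $X$ of dimension $n$ for which (\ref{dcoh}) is nonzero with $\sM=\Oh_X$.
\end{enumerate}
The varieties in (ii) and (iii) can be chosen to lift to smooth projective schemes over $W(k)$.
\end{mainthm}

Part (i) comes from a decomposition of $\Hk(X)$ which splits off $\Oh_X$ and $\omega_X[n]$ and groups the other $\Omega^t_X$ by the class of $t$ modulo $p-1$. Part (ii) shows that no finer grouping is possible (Corollary~\ref{optimal}). For $p=2,3$ we prove (iii) with some exceptions, which remain open. For $p=3$ they are $s=n-r$ with $r\in\{5,7\}$. For $p=2$ they are the cases $s=n-r$ and the cases $t=1$.

The following was known. Yekutieli \cite{Ye} proved (\ref{HKR}) for smooth $X$ of dimension $n<p$, and Antieau and Vezzosi \cite{AV} used duality to reach smooth proper $X$ with $n=p$. Antieau, Bhatt and Mathew \cite{ABM} found the first counterexample, a smooth projective variety of dimension $2p$ with $d_p\neq0$ on $H^0(X,\Omega^1_X)$. Mundinger \cite{Mu} proved that $d_r=0$ for $r<p$ and gave a formula for $d_p$ on varieties that lift to $W_2(k)$. I know of no published smooth projective example with a nonzero differential beyond page $p$, and of none for Hochschild cohomology with values in $\Oh_X$. For the Hodge--de Rham spectral sequence, Cheng \cite{Ch} has recently determined which differentials can be nonzero when the dimension is not prescribed. As in his paper, we move differentials around by multiplying with elliptic curves.

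Part (i) needs only standard tools, namely Grothendieck duality and the power operations of Gerstenhaber--Schack \cite{GS} and Loday \cite{Lo}. The new results are (ii) and (iii). As in \cite{ABM}, the class supporting the differential in (ii) is the logarithmic $1$-form of a $p$-torsion line bundle. There the variety approximates a classifying stack, and the weak Lefschetz theorem guarantees injectivity on $H^r(\Omega^r)$ only from dimension $2r$ on. To reach dimension $r+1$ we proceed differently, in three steps. First we construct an $r$-dimensional variety with a line bundle whose Chern character in $\HH_0$ is $1$ plus the class of a point. Next we construct, in every dimension, a torsion line bundle with nonzero top self-intersection in the Chow group. The example is then a linear section of a join of two varieties obtained from these constructions.

Section~\ref{general} contains the general facts about the Hochschild complex, and the proof of (i). Sections~\ref{towers} and~\ref{torsion} give the first two constructions. Part (ii) is proved in Section~\ref{homology} and part (iii) in Section~\ref{cohomology}.

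\medskip
\noindent\textbf{Conventions:}
Varieties are integral, separated and of finite type over $k$. A variety is \textbf{liftable} if it is the special fibre of a smooth projective $W(k)$-scheme. The letter $q$ denotes a power $p^a$ with $a\geq1$. Functors applied to complexes are derived. Pullbacks of line bundles and cohomology classes are often omitted from the notation. The bundle $\PP(\mathcal E)$ parametrizes the rank one quotients of $\mathcal E$. For toric varieties we use \cite{Fu}. We write $E_r(X)$ for $E_r(X,\Oh_X)$.

\section{The Hochschild complex of a smooth variety}\label{general}

Let $X$ be a smooth variety of dimension $n\geq1$ with diagonal $\Delta$. Its \textbf{Hochschild complex} is $\Hk(X)=\Delta^*\Delta_*\Oh_X$. It is a commutative algebra in $D(X)$, functorial in $X$, and it is represented by the sheafified cyclic bar complex \cite{Sw,Ye}. Its cohomology sheaf in degree $-t$ is $\Omega^t_X$. The truncations
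\[F^t=\tau_{\leq-t}\Hk(X)\]
form a multiplicative filtration with $F^t/F^{t+1}=\Omega^t_X[t]$. The spectral sequences $E$ and $\cE$ are the hypercohomology spectral sequences of $\Hk(X)\ot\sM$ and $\Hk(X)^\vee\ot\sM$.

An element of $E_2^{s,t}(X,\sM)$ survives to $E_r$ if and only if it lifts to $H^{s-t}(X,(F^t/F^{t+r-1})\ot\sM)$. The \textbf{leading term} of a class in $H^{s-t}(X,F^t\ot\sM)$ is its image in $E_2^{s,t}$. If the class maps to zero in $H^{s-t}(X,\Hk(X)\ot\sM)$, then its leading term is zero in $E_\infty$.

\subsection{Duality and decomposition}

\begin{lemma}\label{duality}
There is an isomorphism $\Hk(X)^\vee\cong\Hk(X)\ot\omega_X^{-1}[-n]$. Consequently:
\begin{enumerate}
\item[(i)] $\cE_r^{s,t}(X,\sM)\cong E_r^{s,n-t}(X,\sM\ot\omega_X^{-1})$, compatibly with the differentials up to sign.
\item[(ii)] The maps $F^1\to\Hk(X)$ and $F^n\to\Hk(X)$ are split injective.
\item[(iii)] If $X$ is projective and $\sM$ is a line bundle, then $E_r^{s,t}(X,\sM)$ is dual to $E_r^{n-s,n-t}(X,\sM^{-1})$, compatibly with the differentials up to sign.
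\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal is a regular immersion with normal bundle $\sT_X$, so $\Delta^!=\Delta^*(-)\ot\omega_X^{-1}[-n]$. By the two adjunctions for $\Delta_*$,
\[\Delta_*(\Hk(X)^\vee)\cong R\mathcal{H}om(\Delta_*\Oh_X,\Delta_*\Oh_X)\cong\Delta_*\Delta^!\Delta_*\Oh_X.\]
Pushing forward along a projection $X\times X\to X$ gives the isomorphism, and (i) follows.

The unit splits $\Hk(X)\to\Oh_X$. This proves (ii) for $F^1$. Dually, the lowest cohomology sheaf of $\Hk(X)^\vee$ splits off, which proves (ii) for $F^n$.

The cohomology sheaves of $\Hk(X)$ are locally free, so its truncation filtration is dual to that of $\Hk(X)^\vee$. Hence (iii) follows from Serre duality.
\end{proof}

\begin{proposition}\label{decomposition}
In $D(X)$ there is a decomposition
\[\Hk(X)\cong\Oh_X\oplus\omega_X[n]\oplus\bigoplus_{i\in\ZZ/(p-1)}\Hk^{(i)},\]
where the cohomology sheaves of $\Hk^{(i)}$ are the $\Omega^t_X$, in degree $-t$, with $0<t<n$ and $t\equiv i$ modulo $p-1$.
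\end{proposition}

\begin{proof}
By Lemma~\ref{duality}(ii) it suffices to decompose $F^1/F^n$. Let $a$ be a positive integer generating $\mathbb F_p^\times$. The $a$-th convolution power $\psi$ of the identity of the cyclic bar complex is a natural $\Oh_X$-linear algebra endomorphism, defined over $\ZZ$ \cite[\S4.5]{Lo}. It acts on $\Omega^1_X$ by $a$, hence on $\Omega^t_X$ by $a^t$. The endomorphism $\psi^{p-1}-1$ of the bounded complex $F^1/F^n$ is zero on cohomology sheaves, so it is nilpotent. The Chinese remainder theorem gives idempotents for the generalized eigenspaces of $\psi$, and idempotents split in $D(X)$.
\end{proof}

\begin{proof}[Proof of part (i) of the Main Theorem]
If (\ref{dhom}) or (\ref{dcoh}) is nonzero, then $\Omega^t_X$ and $\Omega_X^{t+r-1}$ belong to the same summand in Proposition~\ref{decomposition}. Thus $p-1$ divides $r-1$, and $1\leq t\leq n-r$. Also $s+r\leq n$, because sheaf cohomology on $X$ vanishes above degree $n$.
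\end{proof}

\subsection{Products and tame covers}

\begin{lemma}\label{product}
Suppose that $d_r\neq0$ on $E_r^{s,t}(X,\sM)$, and let $A$ be a product of $m$ elliptic curves. Then $d_r\neq0$ on $E_r^{s+i,t+j}(X\times A,\sM)$ for $0\leq i,j\leq m$.
\end{lemma}

\begin{proof}
The diagonal of $A$ is the preimage of the origin under the flat difference map. So $\Hk(A)$ is pulled back from a point, and is the direct sum of the trivial bundles $\Omega^j_A[j]$. Since $\Hk(X\times A)=\Hk(X)\boxtimes\Hk(A)$, the spectral sequence of the product is $E_r(X,\sM)\ot\bigoplus_{i,j} H^i(A,\Omega^j_A)$ with differential $d_r\ot1$.
\end{proof}

By a \textbf{tame cover} we mean a composite of finite morphisms between smooth varieties, each of which is the quotient by a finite group of order prime to $p$. Ramification is allowed.

\begin{lemma}\label{tame}
For a tame cover $f:X'\to X$, the maps $E_r(X)\to E_r(X')$ are injective.
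\end{lemma}

\begin{proof}
We may assume $X=X'/G$. Then $\Omega^t_X\to(f_*\Omega^t_{X'})^G$ is a map of locally free sheaves. In codimension one, $f$ is \'etale locally given by $y\mapsto y^b$ in one coordinate, with $b$ prime to $p$. So the map is an isomorphism in codimension one, hence everywhere. Taking $G$-invariants is exact, and therefore $E_r(X)=E_r(X')^G$ for all $r$.
\end{proof}

\subsection{The Chern character of a line bundle}

The complex $\Hk(X)$ is the structure sheaf of the derived loop space of $X$. The pullback of a line bundle $N$ to the loop space has a monodromy automorphism. This automorphism is a unit $\ch(N)$ of the commutative $k$-algebra $\HH_0(X)=H^0(X,\Hk(X))$, called the \textbf{Chern character} or Dennis trace of $N$; see \cite{TV}. Put $e(N)=\ch(N)-1$. We use the following standard properties.
\begin{enumerate}
\item[(C1)] $\ch$ commutes with pullback and turns tensor products into products.
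\item[(C2)] $e$ is induced by a pointed map from $\B\Gm$ to the underlying space of $F^1$, both regarded as Zariski sheaves of spaces on smooth $k$-schemes. On $\pi_1$ this map is $f\mapsto df/f$. In particular $e(N)$ lies in $H^0(X,F^1)\subset\HH_0(X)$ and has leading term $c_1(N)$.
\item[(C3)] For a section $\sigma$ of $N$, we have $\sigma\, e(N)=0$ in $H^0(X,\Hk(X)\ot N)$.
\end{enumerate}
Property (C3) says that monodromy is natural with respect to $\sigma:\Oh_X\to N$. By (C1) we have $e(N^q)=e(N)^q$. This class comes from $F^q$, so
\begin{equation}\label{large}
\ch(N^q)=1\qquad\text{if } q>\dim X.
\end{equation}

Let $L$ be a line bundle and $\tau$ a nowhere vanishing section of $L^p$. Write locally $\tau=f\ell^p$ with a generator $\ell$ of $L$. The forms $df/f$ glue to a form $u(L)\in H^0(X,\Omega^1_X)$. If $u(L)=0$, then each $f$ is a $p$-th power and $L$ is trivial.

\begin{lemma}\label{survival}
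Let $Y$ be a smooth variety with $H^0(Y,\Omega^1_Y)=0$. Let $K$ be a line bundle on $Y$ such that $e(K^p)$ comes from $H^0(Y,F^r)$, where $r\geq2$. Let $\phi:X\to Y$ be a morphism and $\tau$ a nowhere vanishing section of $\phi^*K^p$. Then $u(\phi^*K)$ survives to $E_r^{0,1}(X)$.
\end{lemma}

\begin{proof}
By (C2), $e(K^p)$ defines a point in the space of sections of $F^1/F^r$ over $Y$. By hypothesis we can choose a path from this point to $0$. The image of the path in $F^1/F^2=\Omega^1_Y[1]$ is a section of the torsor of connections on $K^p$. Since $H^0(Y,\Omega^1_Y)=0$, there is only one connection, namely the one for which $p$-th powers of local sections of $K$ are horizontal.

On $X$, the trivialization $\tau$ gives a second path to $0$. It corresponds to the connection for which $\tau$ is horizontal. The two paths form a loop, that is, an element of $H^{-1}(X,F^1/F^r)$. Its image in $H^0(X,\Omega^1_X)$ is the difference of the two connections, which is $\pm u(\phi^*K)$.
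\end{proof}

\section{Line bundles with the Chern character of a point}\label{towers}

By a \textbf{tower} we mean a variety $B$ obtained from a point by repeatedly forming the projective bundle of a direct sum of line bundles. A tower is a smooth projective toric variety, and it lifts to $W(k)$ together with its line bundles. By the projective bundle formula, $H^s(B,\Omega^t_B)=0$ for $s\neq t$ and $H^1(B,\Omega^1_B)=\Pic(B)\ot k$.

\begin{definition}
A \textbf{point pair} of dimension $r\geq1$ consists of a tower $B$ of dimension $r$ and a line bundle $\sL$ such that $e(\sL)$ is the image of a nonzero class
\[\gamma\in H^0(B,F^r)=H^r(B,\Omega^r_B).\]
\end{definition}

If $r\geq2$, then $c_1(\sL)=0$ in $H^1(B,\Omega^1_B)$, so $\sL$ is a $p$-th power.

\begin{lemma}\label{step}
Let $(B_1,\sL_1)$ be a point pair of dimension $r_1$. Let $B=\PP(\sL_1\oplus\Oh^{q-1})$, with tautological bundle $H$. Then $(B,H^q)$ is a point pair of dimension $r_1+q-1$. If $\sL_1=\omega_{B_1}^{-1}$, then $H^q=\omega_B^{-1}$.
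\end{lemma}

\begin{proof}
The tautological surjection gives $q-1$ sections of $H$ and one section of $H\ot\sL_1^{-1}$ without common zero. If a line bundle $N$ is trivial outside a closed set, then $e(N)$ comes from cohomology with supports in that set. Hence $e(H)^{q-1}e(H\ot\sL_1^{-1})=0$. Multiplying by $\ch(\sL_1)$ gives $e(H)^{q-1}(e(H)-e(\sL_1))=0$, so
\[e(H^q)=e(H)^q=e(H)^{q-1}e(\sL_1).\]
If $\gamma_1$ is the class of $(B_1,\sL_1)$, the right hand side is the image of $c_1(H)^{q-1}\gamma_1\in H^0(B,F^{r_1+q-1})$. This class is nonzero by the projective bundle formula. Finally, $\omega_B=H^{-q}\ot\sL_1\ot\omega_{B_1}$.
\end{proof}

\begin{example}\label{pairs}
The pair $(\PP^1,\Oh(d))$ is a point pair for $d$ prime to $p$. Applying Lemma~\ref{step} repeatedly with $q=p$, we obtain a point pair in every dimension $r\equiv1$ modulo $p-1$. For odd $p$ we may start with $d=2$. We call the resulting pairs \textbf{anticanonical}. For them $\sL=\omega_B^{-1}$, and $\sL$ is globally generated.
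\end{example}

The next proposition turns a point pair into a differential with coefficients in a line bundle. It will be used in Section~\ref{cohomology}.

\begin{proposition}\label{criterion}
Let $(B,\sL)$ be a point pair of dimension $r\geq2$, let $U\to B$ be the $\Gm$-torsor of $\sL$, and let $U'\to U$ be a tame cover. Let $X$ be a smooth variety containing $U'$ as an open subset, such that $U'\to B$ extends to $X$. Suppose that a line bundle $\sM$ on $X$ has a section $\sigma$ whose zero set is $X\setminus U'$. Then $d_r\neq0$ on $E_r^{0,1}(X,\sM)$.
\end{proposition}

\begin{proof}
\textbf{First step:} The class $\gamma$ is nonzero in $E_r^{r,r}(U)$.

Write $\sL=K^p$. The tautological trivialization of $\sL$ on $U$ defines a form $\theta=u(K)$ which generates $\Omega^1_{U/B}$. By Lemma~\ref{survival} it survives to $E_r$.

Computing with a $\Gm$-stable affine cover of $U$, we see that $E_r(U)$ is graded by weights. The weight zero part of $E_2(U)$ is $R\oplus R\theta$, where $R=\bigoplus_i H^i(B,\Omega^i_B)$. The spectral sequence of $B$ degenerates, because all differentials change $t-s$. By multiplicativity, all of $R\oplus R\theta$ survives to $E_r$. So $E_r(U)=E_2(U)$ in weight zero, which proves the claim.

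\textbf{Second step:} The class $\sigma\gamma$ is zero in $E_\infty^{r,r}(X,\sM)$.

Let $D_i$ be the components of the zero set of $\sigma$. As $\sL$ is trivial on $U'$, its pullback to $X$ has the form $\Oh(\sum m_iD_i)$. By (C1), $e(\sL)$ lies in the ideal of $\HH_0(X)$ generated by the $e(\Oh(D_i))$. The section $\sigma$ is divisible by the canonical section of each $\Oh(D_i)$. So (C3) gives $\sigma e(\sL)=0$, which proves the claim.

By the first step and Lemma~\ref{tame}, $\sigma\gamma$ is nonzero in $E_r^{r,r}(X,\sM)$, since its restriction to $U'$ is. No differential of length greater than $r$ ends at $(r,r)$. So $\sigma\gamma$ is hit by $d_r$.
\end{proof}

For example, the proposition applies to the toric variety $\PP(\Oh\oplus\sL)=U\cup D_0\cup D_\infty$ with $\sM=\Oh(D_0+D_\infty)$, where $D_0$ and $D_\infty$ are the two sections.

\section{Torsion line bundles with nonzero top power}\label{torsion}

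Fix an ordinary elliptic curve $C$ over $k$. For every $q$ it carries a line bundle of exact order $q$, and this bundle extends to a line bundle of order $q$ on the canonical lift of $C$.

\subsection{The construction}

\begin{proposition}\label{lens}
For every $n\geq1$ and every $q$ there are a smooth projective variety $Z$ of dimension $n$, a morphism $\pi:Z\to C$ and a line bundle $L$ with $L^q\cong\Oh_Z$, such that
\[\pi_*\bigl(c_1(L)^n\cap[Z]\bigr)\in\CH_0(C)\]
has exact order $q$. Moreover $Z$ is liftable, together with $L$ and a trivialization of $L^q$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $q$ at once. For $n=1$ take $Z=C$. Let $n\geq2$, put $Q=q^2$, and let $(D,\pi_D,N)$ be a solution for $n-1$ and $Q$.

\textbf{First step:} A stacky curve.

Let $\sR$ be the root stack of $\PP^1$ with orders $q,Q,Q$ at $0,1,\infty$. Near these points it has the form $[\mathbb A^1/\mu_q]$ or $[\mathbb A^1/\mu_Q]$, so it is a smooth Artin stack of dimension one, proper over $\PP^1$. Its tautological divisors $x_0,x_1,x_\infty$ satisfy
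\[\Oh(qx_0)\cong\Oh(Qx_1)\cong\Oh(Qx_\infty)\cong\Oh_{\PP^1}(1).\]
Put
\[L=\Oh(x_0-qx_\infty),\qquad N_\sR=\Oh(x_0+x_1-(q+1)x_\infty).\]
Then $L^q$ and $N_\sR^Q$ are trivial, and $L$ and $N_\sR$ agree on $x_0\cong\B\mu_q$.

A trivialization of $N_\sR^Q$ defines a map $\sR\to\B\mu_Q$. It is representable, because each of the three stabilizers acts faithfully on $N_\sR$. So $\sR\to\B\mu_Q\times\PP^1$ is representable, proper and quasi-finite, hence finite.

\textbf{Second step:} A smooth projective scheme of dimension $n+1$.

Choose $N_C$ of exact order $Q$ on $C$. Put $D^+=D\times C$ and $N^+=N\boxtimes N_C$. A trivialization of $(N^+)^Q$ defines a map $D^+\to\B\mu_Q$. The corresponding torsor is locally given by $z^Q=f$. The component of $df/f$ along $C$ is $\pm u(N_C^{Q/p})$. This is a nonzero form on an elliptic curve, so it has no zeros. Hence the total space of the torsor is smooth, which means that $D^+\to\B\mu_Q$ is smooth.

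It follows that
\[S=D^+\times_{\B\mu_Q}\sR\]
is smooth over $\sR$ and finite over $D^+\times\PP^1$. Thus $S$ is a smooth projective scheme of pure dimension $n+1$. On $S$ we have $N_\sR\cong N^+$.

\textbf{Third step:} The intersection product.

Let $S_0$ and $S_\infty$ be the preimages of $x_0$ and $x_\infty$ in $S$. The map $S_0\to D^+$ is a base change of $\B\mu_q\to\B\mu_Q$, so it is finite and flat of degree $Q/q=q$. On $S_0$ we have $L\cong N^+$. Since $q\,c_1(L)=0$ and $n\geq2$,
\[c_1(L)^n\cap[S]=c_1(L)^{n-1}\cap\bigl([S_0]-q[S_\infty]\bigr)=c_1(N^+)^{n-1}\cap[S_0].\]
Let $G=\Oh_{D^+}(D\times\{0\})$. By the projection formula, the image of $c_1(L)^nc_1(G)\cap[S]$ in $\CH_0(D)$ is $q\,c_1(N)^{n-1}\cap[D]$. The image of this class under $\pi_{D*}$ has exact order $Q/q=q$.

\textbf{Last step:} Cutting down and lifting.

Twisting $G$ by a $q$-th power does not change $c_1(L)^nc_1(G)$. So we may replace $G$ by a very ample bundle on $S$. Let $Z'$ be a smooth hyperplane section, mapped to $C$ through $D$. The image of $c_1(L)^n\cap[Z']$ in $\CH_0(C)$ has exact order $q$. Each connected component contributes a class killed by $q$, so some component $Z$ contributes a class of exact order $q$.

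The data $D$, $N$, $C$, $N_C$, $\sR$ and the trivializations can be chosen over $W(k)$. The same fibre product is then a flat projective lift of $S$, and it is smooth because $S$ is. Choose the projective embedding over $W(k)$ and lift the hyperplane. Finally, connected components lift because $W(k)$ is henselian.
\end{proof}

\subsection{Passage to Hodge cohomology}

\begin{lemma}\label{hodge}
Let $X$ be a smooth projective variety of dimension $r+1\geq2$ with a morphism $\pi:X\to C$. Let $L,G_1,\dots,G_r$ be line bundles such that $L^p\cong\Oh_X$ and
\[\pi_*\bigl(c_1(L)c_1(G_1)\cdots c_1(G_r)\cap[X]\bigr)\neq0\quad\text{in }\CH_0(C).\]
Let $v$ be a generator of $H^1(C,\Oh_C)$. Then
\[c_1(G_1)\cdots c_1(G_r)\,u(L)\,\pi^*v\neq0\quad\text{in }H^{r+1}(X,\Omega^{r+1}_X).\]
\end{lemma}

\begin{proof}
Neither expression changes if the $G_i$ are twisted by $p$-th powers. So we may assume that they are very ample and cut out a smooth connected curve $\Gamma$. Since $L$ has degree zero on $\Gamma$, the hypothesis implies that $\Gamma\to C$ is not constant. It then says that the $p$-torsion bundle $L_C=\Nm_{\Gamma/C}(L)$ is nontrivial. Hence $u(L_C)\neq0$.

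For any finite morphism of smooth curves we have $\Tr(df/f)=d(\Nm f)/\Nm f$. So $\Tr(u(L)|_\Gamma)=u(L_C)$, and up to sign
\[\int_Xc_1(G_1)\cdots c_1(G_r)\,u(L)\,\pi^*v=\int_\Gamma u(L)\,\pi^*v=\int_Cu(L_C)\,v.\]
The last term is nonzero by Serre duality.
\end{proof}

\section{Application to Hochschild homology}\label{homology}

\begin{theorem}\label{basic}
Let $r\geq2$ with $r\equiv1$ modulo $p-1$. There are a liftable smooth projective variety $X$ of dimension $r+1$ and a $p$-torsion line bundle $L$ on $X$ such that $u(L)$ survives to $E_r^{0,1}(X)$ and $d_ru(L)\neq0$.
\end{theorem}

\begin{proof}
Put $n=r+1$. Let $(B,\sL)$ be a point pair of dimension $r$ with class $\gamma$, write $\sL=K_0^p$, and put $B^+=B\times\PP^1$. Let $(Z,\pi,L)$ be given by Proposition~\ref{lens} in dimension $n$, with $L$ of order $p$.

Choose an embedding $Z\subset\PP^d$ with hyperplane bundle $A$, and an ample bundle $A'$ on $B^+$. Choose $q>\max(d,n)$ so large that
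\[P=L\ot A^q\qquad\text{and}\qquad P'=(K_0\boxtimes\Oh(1))\ot A'^{\,q}\]
are very ample on $Z$ and $B^+$ respectively.

\textbf{First step:} Construction of $X$.

Use $P$ and $P'$ to embed $Z$ and $B^+$ in two complementary linear subspaces of a projective space. The bundle $J=\PP(P\oplus P')$ over $Z\times B^+$ has dimension $2n+1$, and $\Oh_J(1)$ maps it onto the join of $Z$ and $B^+$. Its two distinguished sections are mapped onto $Z$ and $B^+$. On their complement $J^\circ$ the map is an immersion, and $P\cong\Oh_J(1)\cong P'$ there.

A general linear subspace of codimension $n+1$ misses $Z$ and $B^+$, which both have dimension $n$. Its preimage $X$ in $J$ is therefore contained in $J^\circ$. By Bertini's theorem, $X$ is smooth and projective of pure dimension $n$. All the line bundles and embeddings can be chosen over $W(k)$, and lifting the linear subspace lifts $X$. We write $\pi$ also for the composite $X\to Z\to C$.

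\textbf{Second step:} A nonzero product.

Let $G_1,\dots,G_r$ be the line bundles of the toric divisors through a fixed point $b$ of $B$. The product of their Chern classes is the class of $b$. In Hodge cohomology it is a nonzero multiple of $\gamma$.

The image of $[X]=c_1(\Oh_J(1))^{n+1}\cap[J]$ in $Z\times B^+$ is
\[\sum_{i+j=n}c_1(P)^ic_1(P')^j\cap[Z\times B^+].\]
Multiply by $c_1(L)c_1(G_1)\cdots c_1(G_r)$ and push forward to $Z$. Only the term $j=1$ contributes, and we obtain
\[\deg(P'|_{\{b\}\times\PP^1})\cdot c_1(L)c_1(P)^{n-1}\cap[Z]=c_1(L)^n\cap[Z].\]
The equality holds because $p\,c_1(L)=0$, the degree is $1$ modulo $p$, and $P$ differs from $L$ by a $p$-th power. The image of this class in $\CH_0(C)$ is nonzero. After replacing $X$ by a suitable connected component, Lemma~\ref{hodge} gives
\begin{equation}\label{nonzero}
\gamma\,u(L)\,\pi^*v\neq0\qquad\text{in }H^n(X,\Omega^n_X).
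\end{equation}

\textbf{Third step:} Survival of $u(L)$.

Let $Y=B^+\times\PP^d$ and $K=P'\boxtimes\Oh(-q)$, and let $\phi:X\to Y$ be the natural map. Since $P\cong P'$ on $X$, we have $\phi^*K\cong L$. By (\ref{large}), the bundles $\Oh_{\PP^1}(p)$, $A'^{\,pq}$ and $\Oh_{\PP^d}(-pq)$ have Chern character $1$. Hence $e(K^p)=e(\sL)$ on $Y$, and this is the image of $\gamma\in H^0(Y,F^r)$. By Lemma~\ref{survival}, $u(L)$ survives to $E_r$.

Moreover $\phi^*K^p$ is trivial, so
\begin{equation}\label{dies}
\gamma\in H^0(X,F^r)\quad\text{maps to zero in }\HH_0(X).
\end{equation}

\textbf{Last step:} The differential.

Suppose that $d_ru(L)=0$. Then $u(L)$ lifts to $H^{-1}(X,F^1/F^n)$. By Lemma~\ref{duality}(ii) it lifts further to some $\tilde u\in H^{-1}(X,F^1)$. The class $\pi^*v$ defines an element of $H^1(X,\Hk(X))$ through the unit. The product
\[\gamma\,\tilde u\,\pi^*v\in H^0(X,F^n)=H^n(X,\Omega^n_X)\]
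is nonzero by (\ref{nonzero}), and it maps to zero in $\HH_0(X)$ by (\ref{dies}). This contradicts Lemma~\ref{duality}(ii).
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
Let $X$ be as in Theorem~\ref{basic}. By Lemma~\ref{duality}(iii), the differential $d_r:E_r^{0,1}\to E_r^{r,r}$ is dual to $d_r:E_r^{1,1}\to E_r^{r+1,r}$, so both are nonzero. Let $A$ be a product of $n-r-1$ elliptic curves. By Lemma~\ref{product}, $d_r\neq0$ on $E_r^{s,t}(X\times A)$ whenever $0\leq s\leq n-r$ and $1\leq t\leq n-r$. This proves the assertion about (\ref{dhom}).

By Lemma~\ref{duality}(i), the term $\cE_r^{s,t+r-1}$ with coefficients in the canonical bundle is $E_r^{s,n-r+1-t}$ with trivial coefficients. The range $1\leq t\leq n-r$ is invariant under $t\mapsto n-r+1-t$. So the assertion about (\ref{dcoh}) follows as well.
\end{proof}

\begin{corollary}\label{optimal}
For a subset $I\subset\{0,\dots,n\}$ the following are equivalent.
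\begin{enumerate}
\item[(i)] For every smooth projective variety $X$ of dimension $n$, the complex $\Hk(X)$ has a direct summand whose cohomology sheaf in degree $-t$ is $\Omega^t_X$ for $t\in I$ and zero otherwise.
\item[(ii)] $I$ is a union of sets of the form $\{0\}$, $\{n\}$ and $\{t:0<t<n,\ t\equiv i\bmod(p-1)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{decomposition} shows that (ii) implies (i). Conversely, let $0<t<t'<n$ be congruent modulo $p-1$. Then $(*)$ holds with $r=t'-t+1$ and $s=0$. So for some $X$ a nonzero differential goes from row $t$ to row $t'$. If (i) holds, $I$ must contain both or neither of $t$ and $t'$.
\end{proof}

\section{Application to Hochschild cohomology}\label{cohomology}

By Lemma~\ref{duality}(i), the differential (\ref{dcoh}) with $\sM=\Oh_X$ is the differential on
\begin{equation}\label{translate}
E_r^{s,t'}(X,\omega_X^{-1}),\qquad t'=n-r+1-t.
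\end{equation}
So we have to control the canonical bundle. We do this with double covers of toric varieties.

\subsection{Smooth branch divisors}

Call a lattice polytope \textbf{spanning} if, for each face, the differences of the lattice points of that face generate the full lattice parallel to it. This property is preserved by passing to positive integer multiples and by forming pyramids of lattice height one. All large multiples of any lattice polytope are spanning.

\begin{lemma}\label{bertini}
Let $Y$ be a smooth projective toric variety and $G$ a globally generated line bundle with spanning polytope. Then a general section of $G$ has smooth zero scheme.
\end{lemma}

\begin{proof}
On a torus orbit $O$, the linear system is spanned, up to a unit, by the characters $\chi^{m-m_0}$. Here $m$ runs through the lattice points of a face and $m_0$ is one of them. These characters generate a saturated sublattice. So they define a smooth map from $O$ onto a torus, followed by an immersion into projective space. By Bertini's theorem, a general section has nonzero differential along $O$ at each of its zeros in $O$. There are only finitely many orbits.
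\end{proof}

Smooth projective toric varieties, their line bundles and the sections of these all lift to $W(k)$. So the varieties constructed below are liftable.

\subsection{Two examples of dimension $r+1$}

In this subsection $p$ is odd, $r\geq2$ and $r\equiv1$ modulo $p-1$.

\begin{proposition}\label{first}
There is a liftable smooth projective variety $X$ of dimension $r+1$ with $d_r\neq0$ on $E_r^{0,1}(X,\omega_X^{-1})$.
\end{proposition}

\begin{proof}
Let $(B,\sL)$ be the anticanonical point pair of dimension $r$. In Lemma~\ref{step}, the polytope of $H$ is an iterated pyramid of height one over the polytope of $\sL_1$. Starting from the interval $[0,2]$, we see that $\sL^2$ has spanning polytope.

Let $\tilde B\to B$ be the double cover defined by a section of $\sL^2$ with smooth zero scheme. Since $\sL=\omega_B^{-1}$, the canonical bundle of $\tilde B$ is trivial. Put $X=\PP(\Oh\oplus\sL)\times_B\tilde B$, with its two sections $D_0$ and $D_\infty$. Then $\omega_X^{-1}=\Oh(D_0+D_\infty)$, and Proposition~\ref{criterion} applies with $U'=U\times_B\tilde B$.
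\end{proof}

\begin{proposition}\label{second}
Suppose that $p\geq5$, or that $p=3$ and $r\notin\{5,7\}$. There is a liftable smooth projective variety $X$ of dimension $r+1$ with $d_r\neq0$ on $E_r^{1,1}(X,\omega_X^{-1})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{duality}(iii), it suffices to satisfy the hypotheses of Proposition~\ref{criterion} with $X$ projective and $\sM=\omega_X$.

\textbf{First step:} The point pair.

Unless $p=r=3$, there is a power $q$ of $p$ with $5\leq q\leq r$. Let $(B_1,\sL_1)$ be the anticanonical pair of dimension $r-q+1$, and let $(B,\sL)$ be obtained from it by Lemma~\ref{step}. Let $V$ be the total space of $\omega_{B_1}\oplus\Oh^{q-1}$ over $B_1$, and put
\[c=q,\qquad(a_1,\dots,a_c)=(1,-1,2,2,1,\dots,1).\]
If $p=r=3$, take instead the point pair $(\PP^3,\Oh(3))$, and put $q=3$, $V=\mathbb A^4$, $c=4$ and $(a_1,\dots,a_4)=(1,-1,1,-1)$.

In both cases $V$ is a toric vector bundle of rank $c$ whose total space has trivial canonical bundle. If $V^\circ$ is the complement of its zero section, then $B=V^\circ/\Gm$, and the $\Gm$-torsor of $\sL$ is $U=V^\circ/\mu_q$ for the scalar action. The $a_i$ are prime to $p$, and
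\begin{equation}\label{blocks}
a_1+a_2\equiv a_3+\dots+a_c\equiv0\pmod q.
\end{equation}

\textbf{Second step:} A tame cover with a volume form.

Let $U'$ be the quotient of $V^\circ$ by $\mu_q$ acting on the fibre coordinates $y_i$ with weights $a_i$. The action is free, so $U'$ is smooth. Choose positive integers $b_i$ with $a_ib_i\equiv1$ modulo $q$, and with $b_1=1$. The map $y_i\mapsto y_i^{b_i}$ identifies $U$ with $U'/\prod\mu_{b_i}$. Thus $U'\to U$ is a tame cover.

Let $\Lambda$ be the cocharacter lattice of $V$, and let $e_1,\dots,e_c$ be the ray generators of the divisors $y_i=0$. Then $U'$ is given by the fan of $V^\circ$ in the lattice
\[\Lambda'=\Lambda+\ZZ\cdot\tfrac1q\textstyle\sum a_ie_i.\]
Since $\omega_V$ is trivial, there is an integral linear form $m$ on $\Lambda$ with value $1$ on all ray generators. By (\ref{blocks}) it is integral on $\Lambda'$. Let $\eta$ be $\chi^m$ times the invariant volume form of the torus of $U'$. Its order along a toric divisor with primitive ray generator $w\in\Lambda'$ is $m(w)-1$. In particular $\eta$ trivializes $\omega_{U'}$.

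\textbf{Third step:} Compactification.

Write $\PP(\Oh\oplus\sL)=U\cup D_0\cup D_\infty$, where $U\cup D_0$ is the total space of $\sL^{-1}$. This total space is the quotient by $\mu_q$ of the blow-up of $V$ along its zero section. The bundle $\Oh(D_\infty)=\Oh(1)$ is globally generated, because $\sL$ is. Normalize $\PP(\Oh\oplus\sL)$ in $U'$ and take a projective toric resolution that is an isomorphism over $U'$. This gives a smooth projective toric variety $Y$ and a morphism $h:Y\to\PP(\Oh\oplus\sL)$ with $h^{-1}(U)=U'$.

We claim that $\eta$ vanishes along each component of $h^{-1}(D_0)$. Such a component is a toric divisor lying over the zero section of $V$. So its ray generator $w$ lies in a maximal cone of $V$, and in the basis of that cone the coefficients $\lambda_1,\dots,\lambda_c$ of $e_1,\dots,e_c$ are all positive. For some integer $j$ we have $\lambda_i\equiv ja_i/q$ modulo $\ZZ$ for all $i$. By (\ref{blocks}), both $\lambda_1+\lambda_2$ and $\lambda_3+\dots+\lambda_c$ are positive integers. Hence $m(w)\geq2$, as claimed.

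\textbf{Last step:} A double cover.

Put $A=h^*\Oh(lD_\infty)$ with $l$ large. Then $\eta$ defines a section of $\omega_Y\ot A$ whose zero set is exactly $Y\setminus U'$, and $A^2$ is globally generated with spanning polytope. By Lemma~\ref{bertini}, a general section of $A^2$ defines a smooth double cover $f:X\to Y$. We have $\omega_X=f^*(\omega_Y\ot A)$. So $\omega_X$ has a section whose zero set is the complement of $f^{-1}(U')$, and $f^{-1}(U')$ is a tame cover of $U$. Proposition~\ref{criterion} applies.
\end{proof}

\subsection{The differentials with values in $\Oh_X$}

The following theorem contains part (iii) of the Main Theorem.

\begin{theorem}
Assume $(*)$. In each of the following cases there is a liftable smooth projective variety $X$ of dimension $n$ for which (\ref{dcoh}) is nonzero with $\sM=\Oh_X$:
\begin{enumerate}
\item[(a)] $s<n-r$ and $t\geq2$;
\item[(b)] $s<n-r$ and $p$ is odd;
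\item[(c)] $p\geq5$, or $p=3$ and $r\notin\{5,7\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use (\ref{translate}). Note that $1\leq t'\leq n-r$.

(a) Here $s$ and $t'$ are at most $n-1-r$. By part (ii) of the Main Theorem there is a liftable smooth projective $Y$ of dimension $n-1$ with $d_r\neq0$ on $E_r^{s,t'}(Y)$. Let $X=\PP(\Oh\oplus\omega_Y)$, and label its two disjoint sections so that $\Oh(D_0-D_\infty)=\omega_Y$. Then $\omega_X^{-1}=\Oh(2D_\infty)$. Pulling back, multiplying by the canonical section of $\Oh(2D_\infty)$, and then restricting to $D_0$ gives maps of spectral sequences
\[E_r(Y)\longrightarrow E_r(X,\omega_X^{-1})\longrightarrow E_r(Y)\]
whose composite is the identity. So $d_r\neq0$ on $E_r^{s,t'}(X,\omega_X^{-1})$.

(b) Multiply the variety of Proposition~\ref{first} by $n-r-1$ elliptic curves. The canonical bundle of the product is pulled back from the first factor. So Lemma~\ref{product} gives all $(s,t')$ with $0\leq s\leq n-r-1$ and $1\leq t'\leq n-r$.

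(c) In the same way, Proposition~\ref{second} gives all $(s,t')$ with $1\leq s\leq n-r$ and $1\leq t'\leq n-r$. The case $s=0$ is covered by (b).
\end{proof}

\end{document}
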